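\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\renewcommand\l{\lambda}
\newcommand\e{\varepsilon}
\newcommand\oo{\omega}
\newcommand\p{\partial}
\newcommand\ot{\otimes}
\newcommand\we{\wedge}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\K{{\mathbb K}}
\newcommand\PP{{\mathbb P}}
\newcommand\DD{{\mathbb D}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\D{{\mathcal D}}
\newcommand\E{{\mathcal E}}
\newcommand\F{{\mathcal F}}
\newcommand\Oo{{\mathcal O}}
\newcommand\Q{{\mathcal Q}}
\newcommand\Pp{{\mathscr P}}
\newcommand\Hh{{\mathscr H}}
\newcommand\g{\mathfrak{g}}
\newcommand\m{\mathfrak{m}}
\newcommand\s{\mathfrak{s}}

\begin{document}

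\title[Rigidity of the heavenly equations]{SDiff(2), Frobenius algebras and\\ rigidity of the heavenly equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the second Pleba\'nski equation is determined by its symmetry algebra regarded as an abstract Lie algebra, with no representation prescribed. This is the first case of a theorem valid in all dimensions. Suppose that a nondegenerate system of $s$ second order equations for one function of $N$ variables admits the Poisson algebra in $2n$ variables tensored with a commutative Frobenius algebra of dimension $m$. Then $N\ge nm$, and $N=nm$ implies $s\le\binom{n(m-2)}2$. The extremal systems are exactly the heavenly ones, which include the hyper-K\"ahler hierarchy and the five nonlinear equations of Doubrov and Ferapontov. We also prove that the Pleba\'nski operator generates the differential invariants of all orders.
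\end{abstract}

\maketitle

\section*{Introduction}

Let $\Pp$ be the Poisson algebra of polynomials on a symplectic space of dimension $2n$. For $n=1$ it is a central extension of the polynomial Lie algebra of the group $\op{SDiff}(2)$. Four copies of it, graded as in $\Pp\ot\R[\e]/(\e^4)$, act by symmetries on Pleba\'nski's second heavenly equation \cite{P}
\begin{equation}\label{PbII}
I:=u_{ty}-u_{xz}+u_{xx}u_{yy}-u_{xy}^2=0.
\end{equation}

Kruglikov and Morozov \cite{KM1} recovered the equation from this algebra. They let $\Pp[[\e]]$ act on the tangent bundle of the plane, classified the lifts of the action given by differential cocycles, and found that one of the resulting algebras of vector fields, $\g_1$, has $I$ as its only second order invariant. In \cite{KM2} they obtained the same property for all five nonlinear integrable Monge--Amp\`ere equations of Doubrov and Ferapontov \cite{DF}. In both papers, as in the notion of a Lie remarkable equation \cite{MOV}, the algebra comes with a chosen realization by vector fields. This leaves open whether another realization of the same Lie algebra leads to another equation.

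We show that it does not. A nondegenerate second order equation in four variables whose contact symmetries contain an abstract copy of $\g_1$ is locally contact equivalent to (\ref{PbII}) wherever the top graded component acts transversally to the contact distribution (Theorem \ref{thmPb}). The action is not assumed to be projectable, continuous, or given by differential operators.

The argument works for all $n$, with $\R[\e]/(\e^4)$ replaced by any commutative Frobenius algebra $\A$ of dimension $m$. Our main result, Theorem \ref{main}, concerns nondegenerate systems of $s$ second order equations for one function of $N$ variables that admit $\Pp\ot\A$. It says that
$$
N\ge nm,\qquad\text{and}\qquad s\le\binom{n(m-2)}2\quad\text{if }N=nm,
$$
and it classifies the systems for which both are equalities. For them $\A$ must have one generator, and the system is determined by a polynomial of degree $m$. Both bounds are attained for all $n\ge1$ and $m\ge4$. In particular, for all $n$ and $k$ the hyper-K\"ahler hierarchy of Takasaki \cite{T} and Dunajski and Mason \cite{DM}, truncated at level $k$, is the only extremal system admitting $\Pp\ot\R[\e]/(\e^{2k+2})$.

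The extremal systems themselves are largely known. For $n=1$ they describe the pencils of 2-forms of Gindikin \cite{G}, and they appear in the work of Bogdanov \cite{B} and of Panasyuk and Szereszewski \cite{PS1,PS2}. Rational normal scrolls were studied as characteristic varieties of such hierarchies by Ferapontov and Kruglikov \cite{FK}. What we add is the characterization by symmetry. We first determine the action by a rank estimate for the Kirillov form, and then derive the scroll from Castelnuovo's bound on quadrics.

Finally we pass to higher orders. Computer calculations in \cite{KM1} suggested that $I$ and four invariant derivations generate all differential invariants of $\g_1$. We prove this in Theorem \ref{thmInv}. The other four-dimensional equations are treated in the appendix.

\section{The Poisson algebra over a Frobenius algebra}\label{S1}

We work locally, either over $\K=\R$ in the smooth category or over $\K=\C$ in the holomorphic one. Let $(V,\varpi)$ be a symplectic space of dimension $2n$, and let $\Pp=S(V)$ carry the Poisson bracket with $\{v,v'\}=\varpi(v,v')$ for $v,v'\in V$.

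Let $\A=\bigoplus\A_i$ be a commutative unital algebra of dimension $m$, decomposed into local algebras, and let $\m_i\subset\A$ be the corresponding maximal ideals. We call $\A$ \emph{Frobenius} if, for every $i$, we have $\A/\m_i=\K$ and the annihilator of $\m_i$ is a line $\K\sigma_i$. Over $\R$ our definition thus includes splitness. Examples are the algebras $\K[\l]/(p)$ where all roots of $p$ lie in $\K$. A \emph{trace} is a linear form $\tau$ on $\A$ with all $\tau(\sigma_i)\ne0$. The pairing $\tau(ab)$ is then nondegenerate, and the other traces are $\tau(c\,\cdot)$ with $c$ a unit.

Throughout, $\A$ is Frobenius and $nm\ge2$. Put
$$
T=V\ot\A,\qquad T_i=V\ot\A_i,\qquad \Hh=\Pp\ot\A=S_\A(T),
$$
and extend the bracket $\A$-bilinearly. A trace makes $T$ a symplectic space of dimension $2nm$, with the form $\oo=\tau\{\cdot,\cdot\}$.

As in Weil's theory of near points \cite{W}, an element $F\in\Hh$ has a value $F(x)\in\A$ at each $x\in T$: we extend $w\mapsto\{w,x\}$ from $T$ to a homomorphism of $\A$-algebras. Put $h_F(x)=\tau F(x)$. For $w\in T$ this is the linear function $\oo(w,\cdot)$, and we normalize the Poisson bracket on $T$ by $\{h_w,h_{w'}\}=\oo(w,w')$. The differential of $h_F$ at $x$ is $h_w$, where $w=\sum_\a(\p F/\p v_\a)(x)\,v_\a$ and $v_\a$ is a basis of $V$. Therefore
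$$
\{h_F,h_{F'}\}=h_{\{F,F'\}}.
$$

Let $C_0=T\times\K\simeq J^1(\K^{nm},\K)$ be the contactization of $T$. The contact fields with generating functions $h_F$ define the \emph{standard action} of $\Hh$ on $C_0$.

The functions $h_F$ are exactly the traces of $\A$-polynomial maps $T\to\A$. Hence an $\A$-linear isomorphism between the symplectic structures given by two traces identifies the two algebras of contact fields. Such an isomorphism always exists: multiply a Lagrangian half of a Darboux basis by the unit relating the traces.

\section{Rigidity I: Contact actions}\label{S2}

By an \emph{action} of $\Hh$ on a contact manifold $C$ we mean any Lie algebra homomorphism $\rho$ from $\Hh$ to the contact fields on $C$. A point is \emph{regular} if, for every $i$, some field in $\rho(\Pp\sigma_i)$ is transversal to the contact distribution there. A contact field that is tangent to the distribution on an open set vanishes on that set. So the regular points form an open set, which is dense unless one of the ideals $\Pp\sigma_i$ acts trivially on some open set.

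\begin{theorem}\label{thm1}
Let $\Hh$ act on a contact manifold of dimension $2N+1$ with a regular point $o$. Then $N\ge nm$. If $N=nm$, a contact diffeomorphism of a neighbourhood of $o$ transforms the action into the standard one for some trace $\tau$.
\end{theorem}

\begin{proof}
Choose a contact form near $o$, and let $f_F$ be the generating function of $\rho(F)$. Consider the functional $\xi(F)=f_F(o)$ and its Kirillov form $B(F,F')=\xi\{F,F'\}$. The Jacobi bracket at $o$ depends only on 1-jets, so $\op{rk}B\le2N+2$.

If $\xi(\sigma_i)\ne0$ for some $i$, we rescale the contact form so that $\rho(\sigma_i)$ is the Reeb field. Since $\sigma_i$ is central, all $f_F$ descend to the local symplectic quotient $Y$ by the Reeb flow, and their bracket is the Poisson bracket of $Y$. In this case $\op{rk}B\le\dim Y=2N$.

For a lower bound put $\xi_i(f)=\xi(f\sigma_i)$ and $b_i(f,f')=\xi_i\{f,f'\}$ for $f,f'\in\Pp$. By regularity $\xi_i\ne0$. Let $b_i$ be nondegenerate on a finite-dimensional subspace $U\subset\Pp$. The radical of $B$ on $U\ot\A_i$ is a submodule, because $B(aF,F')=B(F,aF')$. If it were nonzero, it would contain an element $f\sigma_i$ with $0\ne f\in U$, and $f$ would be $b_i$-orthogonal to $U$. So the radical is zero, and
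$$
\op{rk}B\ge\sum_i\dim\A_i\cdot\op{rk}b_i.
$$
If $\xi_i(1)\ne0$, then $b_i$ is nondegenerate on $V$, so $\op{rk}b_i\ge2n$. If $\xi_i(1)=0$, then $V$ is $b_i$-isotropic. It meets the radical of $b_i$ trivially, since $\{v,\cdot\}$ maps $\Pp$ onto $\Pp$ for $v\ne0$. In this case $\op{rk}b_i\ge4n$.

Suppose that $N\le nm$. If all $\xi_i(1)$ vanished, we would get $4nm\le2nm+2$, contrary to $nm\ge2$. Hence the bound $\op{rk}B\le2N$ applies. It forces $N=nm$ and $\xi_i(1)\ne0$ for all $i$. Thus $\tau=\xi|_\A$ is a trace.

The brackets of the functions $f_w$, $w\in T$, at $o$ are given by the nondegenerate form $\oo$, so a basis of $T$ yields coordinates on $Y$. The functions $f_a$, $a\in\A$, commute with these coordinates and therefore equal the constants $\tau(a)$. This identifies $Y$ symplectically with an open subset of $T$, in such a way that $f_F=h_F$ for $\deg F\le1$. By the Poincar\'e lemma the identification lifts to the contactizations.

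Let $d\ge2$, and suppose that $f_F=h_F$ in degrees less than $d$. For $F$ of degree $d$ the difference $f_F-h_F$ commutes with all $h_w$, so it is constant. Consequently $f_{\{F',F\}}=h_{\{F',F\}}$ for $F'\in S^2V$ and $F\in S^dV\ot\A$. These brackets span $S^dV\ot\A$, because $S^dV$ is a nontrivial irreducible module over $S^2V=\mathfrak{sp}(V)$. Induction on $d$ finishes the proof.
\end{proof}

\section{Invariant systems and heavenly models}\label{S3}

Second jets of functions of $N$ variables are Lagrangian planes in the contact distribution of $C=J^1(\K^N,\K)$. A \emph{system of $s$ second order equations} is a submanifold $\E$ of codimension $s$ in the bundle of all Lagrangian planes, such that $\E\to C$ is a submersion. It \emph{admits} $\Hh$ if the prolongation of an action of $\Hh$ on $C$ is tangent to it. We always assume that regular points exist, and restrict $\E$ to them.

The \emph{symbol} of $\E$ at a plane $L$ is the vertical tangent space $g\subset S^2L^*$. Its annihilator $\Q\subset S^2L$ has dimension $s$ and cuts out the \emph{characteristic variety}
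$$
X=\{[\xi]\in\PP(L^*\ot\C):\ \xi^2\in g\ot\C\}.
$$
We call $\E$ \emph{nondegenerate} if at every point $X$ is irreducible, lies in no hyperplane, and is not a cone. For one equation in $N\ge3$ variables this is the usual nondegeneracy of the symbol.

For the standard action all contact planes project isomorphically onto $T$, so the bundle of Lagrangian planes is $C_0\times\Lambda$, where $\Lambda$ is the Lagrangian Grassmannian of $T$. The elements of degree at most one act transitively on $C_0$ and trivially on $\Lambda$. The quadratic elements form the Lie algebra $\s=S^2V\ot\A$ of the group $G$ of $\A$-linear maps $T\to T$ preserving the bracket; they act by $x\mapsto\{F,x\}$. The Hessian of every $h_F$ at every point is given by an element of $\s$. Thus the invariant systems are locally the products $C_0\times\Sigma$, where $\Sigma\subset\Lambda$ is a submanifold to which $\s$ is tangent.

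The velocity of $L$ under $F\in\s$ is $2h_F|_L\in S^2L^*$. Let
$$
\mu\colon S^2L\to S^2_\A T=S^2V\ot\A
$$
be the multiplication map. The value of $h_F|_L$ on $P\in S^2L$ is the trace of the natural nondegenerate pairing of $F$ with $\mu(P)$. So the tangent space of the orbit $G\cdot L$ is the annihilator of $\ker\mu$, and every invariant system satisfies
\begin{equation}\label{Qmu}
\Q\subset\ker\mu.
\end{equation}

We recall some facts about scrolls \cite{EH}. Let $E=\bigoplus_{\a=1}^{2n}\Oo(a_\a)$ be a bundle on $\PP^1$ with all $a_\a\ge1$, and let $\l$ be an affine coordinate. The space $H^0(E)$ has a basis $\l^je_\a$, $0\le j\le a_\a$. Let $D=H^0(E(-1))$ be the span of the basis vectors with $j<a_\a$. The scroll $\PP(E)\subset\PP(H^0(E)^*)$ is smooth of dimension $2n$ and lies in no hyperplane. It is cut out by the minors
\begin{equation}\label{minors}
e\cdot(\l e')-(\l e)\cdot e',\qquad e,e'\in D.
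\end{equation}
These identify $\Lambda^2D$ with the space of all quadrics containing the scroll, which is the kernel of $S^2H^0(E)\to H^0(S^2E)$.

Now let $p$ be a monic polynomial of degree $m\ge4$ with roots in $\K$. Let $\A=\K[\l]/(p)$, let $\e$ be the class of $\l$, and take as trace the coefficient $\op{res}$ of $\e^{m-1}$. Choose a Darboux basis of $V$ with $\varpi(v_\a,v_{n+\a})=1$, and put $a_\a=\lceil m/2\rceil-1$, $a_{n+\a}=\lfloor m/2\rfloor-1$ for $\a\le n$. The plane
$$
L_p=\langle\e^jv_\a:\ 1\le\a\le2n,\ 0\le j\le a_\a\rangle
$$
is Lagrangian. We call $\E_p=C_0\times(G\cdot L_p)$ the \emph{heavenly system} of $p$. To write it in coordinates we use the $G$-invariant 2-form $\oo_\e=\oo(\e\,\cdot,\cdot)$.

\begin{prop}\label{model}
The system $\E_p$ is nondegenerate and has $N=nm$ and $s=\binom{n(m-2)}2$. Near each of its points it is the locus $(\oo_\e)^{n+1}|_L=0$.
\end{prop}

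\begin{proof}
By homogeneity it suffices to work at $L_p\simeq H^0(E)$. Since $a_\a+a_\b\le m-1$, reduction modulo $p$ is injective on $H^0(S^2E)$. So $\Q=\ker\mu$ is spanned by the minors (\ref{minors}), the variety $X$ is the scroll, and $\dim D=n(m-2)$.

The kernel of $\oo_\e$ on $L_p$ is $\{y\in L_p:\e y\in L_p\}=D$, which has codimension $2n$. Hence the orbit lies in the locus $\op{rk}\oo_\e|_L\le2n$. Near $L_p$ this locus is given by the vanishing of a Schur complement with values in $\Lambda^2D^*$. Its linearization in a direction $q\in S^2L_p^*$ is $q(e,\e e')-q(\e e,e')$. As the minors are independent, the locus is smooth and has the same dimension as the orbit.
\end{proof}

\begin{theorem}\label{main}
Let $\E$ be a nondegenerate system of $s$ second order equations in $N$ variables that admits $\Pp\ot\A$.
\begin{itemize}
\item[{\it1)}] We have $N\ge nm$.
\item[{\it2)}] If $N=nm$, then $m\ge3$ and $s\le\binom{n(m-2)}2$.
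\item[{\it3)}] If $N=nm$ and $s=\binom{n(m-2)}2$, then $m\ge4$. Near each point of an open dense subset, $\E$ is contact equivalent to an open part of $\E_p$ for some $p$ with $\A\simeq\K[\l]/(p)$. For $(n,m)=(1,4)$ this holds near every point.
\end{itemize}
\end{theorem}

The first claim follows from Theorem \ref{thm1}. For the other two we may assume that the action is standard and that $\E$ is an open part of $C_0\times\Sigma$. We keep this assumption in the next two sections.

\section{Rigidity II: The characteristic variety}\label{S4}

Fix $L\in\Sigma$. Nondegeneracy restricts its stabilizer as follows.

\begin{lemma}\label{stab}
No nonzero $F\in\s$ preserves $L$ and acts on it with rank at most one.
\end{lemma}

\begin{proof}
Choose a Lagrangian complement to $L$, so that nearby planes are graphs of symmetric maps $q\colon L\to L^*$. An element $F$ preserving $L$ induces the vector field
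$$
\dot q=-A^*q-qA-qBq,
$$
where $A=F|_L$ and $B\in S^2L$, and $F=0$ only if $A=B=0$. This field is tangent to $\Sigma$ and vanishes at $L$. Evaluating it along curves $tq+O(t^2)$ in $\Sigma$, we see that its term of lowest order maps $g$ into $g$. The same then holds for $g\ot\C$, which we also denote by $g$ in this proof.

Let $A=y\ot\eta$ have rank one. Taking $q=\xi^2$ with $[\xi]\in X$ gives $\xi(y)\,\xi\eta\in g$. The covectors $\xi$ with $[\xi]\in X$ and $\xi(y)\ne0$ span $L^*\ot\C$, since $X$ is irreducible and lies in no hyperplane. Hence $\eta\cdot L^*\subset g$, and $X$ is a cone with vertex $[\eta]$, a contradiction.

Let $A=0$ and $B\ne0$. Polarizing the condition $qBq\in g$ gives $B(\xi,\xi')\,\xi\xi'\in g$ for $[\xi],[\xi']\in X$. The function $B(\xi,\xi')$ does not vanish identically on the irreducible variety $X\times X$. So all products $\xi\xi'$ lie in $g$, and $X$ is the whole projective space, again a contradiction.
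\end{proof}

We use two classical theorems about an irreducible complex projective variety of codimension $c\ge1$ that lies in no hyperplane. By Castelnuovo's bound it lies on at most $\binom{c+1}2$ independent quadrics, with equality if and only if its degree is $c+1$; see \cite[Corollaries 5.4 and 5.8]{Z} or \cite[Lemma 3.1]{BSV}. By the theorem of del Pezzo and Bertini, such a variety of degree $c+1$ that is not a cone is a smooth quadric, the Veronese surface, or a smooth rational normal scroll \cite[Theorem 1]{EH}.

\begin{prop}\label{bound}
The maps $L\to T/\m_iT$ are surjective, and the linear spaces $\Pi_i\subset\PP(L^*\ot\C)$ of dimension $2n-1$ dual to them lie in $X$. Moreover $m\ge3$ and $s\le\binom{n(m-2)}2$. In the case of equality, $X$ is a smooth scroll of dimension $2n$, and $\Q$ is the space of all quadrics containing it.
\end{prop}

\begin{proof}
The orthogonal complement of $\m_iT$ is $V\sigma_i$. If $L+\m_iT\ne T$, then $L$ contains some $v\sigma_i\ne0$. The element $v^2\sigma_i\in\s$ acts by a multiple of $x\mapsto\oo(v\sigma_i,x)\,v\sigma_i$. It kills $L$, contrary to Lemma \ref{stab}.

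For every $v\in V$ the quadratic form $h_{v^2\sigma_i}$ is $\tau(\sigma_i)$ times the square of the linear form $\varpi(v,\cdot)$ on $T/\m_iT=V$. Its restriction to $L$ belongs to $g$, so $\Pi_i\subset X$. Since $X$ is irreducible and not linear, $\dim X\ge2n$. Its codimension $c\ge1$ therefore satisfies $c+1\le n(m-2)$, and Castelnuovo's bound gives the inequality.

In the case of equality, $\dim X=2n$, the degree of $X$ is $c+1$, and $\Q$ contains all quadrics through $X$. The Veronese surface contains no line. A smooth quadric of dimension $2n$ contains a linear space of dimension $2n-1$ only if $n=1$, and then it is a scroll.
\end{proof}

This proves part {\it2)} of Theorem \ref{main}. From now on $s=\binom{n(m-2)}2$.

\begin{prop}\label{pres}
There exist $\e\in\A$, an $\A$-basis $e_1,\dots,e_{2n}$ of $T$, and integers $a_\a\ge1$ with sum $n(m-2)$, such that the vectors $\e^je_\a$, $0\le j\le a_\a$, form a basis of $L$, and $\Q$ is spanned by the minors {\rm(\ref{minors})} with $\l$ replaced by $\e$. In particular $m\ge4$.
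\end{prop}

\begin{proof}
We first complexify. Write $X=\PP(E)$ and $L=H^0(E)$, so that $\sum a_\a=N-2n$.

Each $\Pi_i$ is a fibre of the ruling $X\to\PP^1$ or maps onto $\PP^1$. The latter is possible only if $\Pi_i$ is a line, that is, $n=1$. Such a line is a section: $E(-1)$ is globally generated, so its degree over $\PP^1$ is at most its degree in projective space. It corresponds to a surjection $E\to\Oo(1)$, whose kernel we denote by $E_i$. Choose $\l$ to be finite on all those $\Pi_i$ that are fibres. If $E=\Oo(1)^2$, we first choose the ruling so that $\Pi_1$ is a fibre.

Let a bar denote the component in $T_i$. By (\ref{Qmu}), in the polynomial ring $S_{\A_i}(T_i)$ we have
\begin{equation}\label{rel}
\bar e\cdot\overline{\l e'}=\overline{\l e}\cdot\bar e',\qquad e,e'\in D.
\end{equation}
The map $L\to T/\m_iT$ is the restriction of linear forms to $\Pi_i$. If $\Pi_i$ is a fibre, the $\bar e_\a$ thus form a basis of $T_i$ by Nakayama's lemma, and they are independent variables of the polynomial ring. Relation (\ref{rel}) for $e_1,e_2$ shows that $\overline{\l e_1}=\e_i\bar e_1$ with $\e_i\in\A_i$. Applying it to $e_1,e$ and cancelling $\bar e_1$, we get
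\begin{equation}\label{fib}
\overline{\l e}=\e_i\bar e,\qquad e\in D.
\end{equation}
If $\Pi_i$ is a section, choose $f\in D$ with nonzero image in $H^0(\Oo)$. Then $\bar f,\overline{\l f}$ is a basis of $T_i$, and (\ref{rel}) gives
\begin{equation}\label{sec}
\bar e=c_i(e)\bar f,\qquad \overline{\l e}=c_i(e)\overline{\l f},\qquad e\in D,
\end{equation}
for a linear map $c_i\colon D\to\A_i$.

We claim that sections do not occur. Suppose first that all $\Pi_i$ are sections. Then $E\ne\Oo(1)^2$, so there is $e\ne0$ with $e,\l e\in D$. By (\ref{sec}) we have $c_i(e)\overline{\l f}=c_i(\l e)\bar f$. Hence all $c_i(e)$ vanish and $e=0$, a contradiction.

Suppose next that both types occur. Split $T=T'\oplus T''$ into the summands belonging to fibres and to sections, and let $\oo',\oo''$ be the pull-backs to $L$ of their symplectic forms, so that $\oo'+\oo''=0$. By (\ref{fib}) the expression $\oo'(e,\l e')$ is skew in $e,e'\in D$, while by (\ref{sec}) the expression $\oo''(e,\l e')$ is symmetric. So both vanish. By (\ref{sec}) the subspaces $D$ and $\l D$ are $\oo''$-isotropic, and together they span $L$. Thus $\oo''=\oo'=0$.

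The two projections of $L$ are therefore isotropic, and counting dimensions gives $L=(L\cap T')\oplus(L\cap T'')$. Let $\Pi_i$ be a section and $\Pi_j$ a fibre. The space $L\cap T'$ maps onto the two-dimensional space $T/\m_jT$. But it lies in $H^0(E_i)$, whose restriction to a fibre has dimension at most one. This proves the claim, and (\ref{fib}) gives the proposition with $\e=\sum\e_i$.

If $\K=\R$, then $X$ and its fibre $\Pi_1$ are real. Hence the pencil $|\Pi_1|$, the ruling and the bundle $E$ are defined over $\R$. Vector bundles on $\PP^1_\R$ split, so $\l$ and the $e_\a$ can be chosen real, and then $\e$ is real.
\end{proof}

\section{Rigidity III: The normal form}\label{S5}

Let $\B=\K[\e]\subset\A$ have dimension $d$, and let $\op{res}\colon\B\to\K$ be the coefficient of $\e^{d-1}$. For a polynomial $P$ of degree less than $d$,
\begin{equation}\label{deg}
\op{res}(\e^jP(\e))=0\ \text{ for }0\le j\le r\quad\Longleftrightarrow\quad\deg P\le d-2-r,
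\end{equation}
where a negative bound means $P=0$. There is a unique skew matrix of polynomials $P_{\a\b}(\l)$ of degree less than $d$ such that
\begin{equation}\label{Pab}
\tau(b\{e_\a,e_\b\})=\op{res}(b\,P_{\a\b}(\e)),\qquad b\in\B.
\end{equation}
Since $L$ is Lagrangian, (\ref{deg}) gives
\begin{equation}\label{Pdeg}
\deg P_{\a\b}\le d-2-a_\a-a_\b,\qquad\deg\op{Pf}(P)\le n(d-m).
\end{equation}

\begin{prop}\label{gen}
The element $\e$ generates $\A$. The indices split into pairs $\{\a,\a'\}$ such that $a_\a+a_{\a'}=m-2$ and $P_{\a\a'}$ is a nonzero constant.
\end{prop}

\begin{proof}
Put $M=\bigoplus\B e_\a$, and let $\B^\perp\subset\A$ be the orthogonal complement of $\B$ for the pairing $\tau(ab)$. Then $M^\perp\subset L\subset M$. The map $x\mapsto(\{x,e_\a\})_\a$ identifies $M^\perp$ with the $\B$-module $(\B^\perp)^{2n}$.

Suppose that $d<m$. Then $\op{Pf}(P)=0$, so the kernel of $P$ contains a vector of polynomials $y_\a(\l)$ without common factor. By (\ref{Pab}) the element $\sum y_\a(\e)e_\a$ lies in $M^\perp$, and its annihilator in $\B$ is zero. Thus the minimal polynomial of $\e$ on $\B^\perp$ has degree $d$, and $\dim\B^\perp\ge d$. Comparing dimensions in $M^\perp\subset L\subset M$, we find that $L=M$ and $\dim\B^\perp=d$.

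It follows that $\B^\perp=c\B$ is cyclic. It contains all entries of the invertible matrix $(\{e_\a,e_\b\})$, so $c$ is a unit. Let $b$ span a one-dimensional ideal of $\B$. The nonzero element $c^{-1}b\,e_1^2\in\s$ acts by $x\mapsto2c^{-1}b\{e_1,x\}e_1$, and so maps $L$ into the line $\K be_1\subset L$. This contradicts Lemma \ref{stab}.

Hence $d=m$. Now $P(\e)$ is a unit multiple of $(\{e_\a,e_\b\})$, so some term of $\op{Pf}(P)$ is nonzero. This term defines a splitting into pairs with $a_\a+a_{\a'}\le m-2$. As $\sum a_\a=n(m-2)$, all these are equalities, and (\ref{Pdeg}) shows that the $P_{\a\a'}$ are constant.
\end{proof}

So far $\e$ could vary with $L$, and the $a_\a$ could be far apart. The next statement excludes both possibilities at generic points.

\begin{prop}\label{open}
On an open dense subset of $\Sigma$ we have $\Q=\ker\mu$.
\end{prop}

\begin{proof}
For fixed $(a_\a)$, consider all generators $\e$ of $\A$ and bases $(e_\a)$ of $T$ for which the vectors $\e^je_\a$ form a basis of a Lagrangian plane. They form a locally closed algebraic set, on which the plane and the span of the minors are regular functions. The image of a regular map is a finite union of locally closed submanifolds over which the map has smooth (over $\C$, holomorphic) local sections. The pair $(L,\Q)$ also depends smoothly on $L\in\Sigma$. Hence on an open dense subset of $\Sigma$ the data of Proposition \ref{pres} can locally be chosen with $a_\a$ constant and with $\e,e_\a$ smooth. The last paragraph of the preceding proof applies to these data.

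Take a curve $L_t$ in this subset, with velocity $q\in g$ at $t=0$. Thus $q(y,y')=\oo(\dot y,y')$ for any curve $y_t\in L_t$. Since $q$ annihilates the minors, for $e,e'\in D$ we have
$$
0=q(\e e,e')-q(e,\e e')=\tau(\dot\e\,\{e,e'\}).
$$
Take $e=\e^je_\a$ and $e'=\e^le_{\a'}$ with $j<a_\a$ and $l<a_{\a'}$. By (\ref{Pab}) we get $\op{res}(\e^r\dot\e)=0$ for $0\le r\le m-4$. By (\ref{deg}) this means that $\dot\e=c_0+c_1\e+c_2\e^2$ with $c_i\in\K$.

The substitution
$$
\e_t\mapsto\frac{\e_t-t(c_0+c_1\e_t)}{1+tc_2\e_t},\qquad e_{\a,t}\mapsto(1+tc_2\e_t)^{a_\a}e_{\a,t}
$$
does not change $L_t$, and it makes $\dot\e=0$ at $t=0$. Then $q(y,y')=\oo(\gamma y,y')$, where $\gamma$ is the $\A$-linear map with $\gamma e_\a=\dot e_\a$. Being symmetric, $q$ is the restriction to $L$ of the trace of the symmetric $\A$-bilinear form $\frac12(\{\gamma y,y'\}+\{\gamma y',y\})$. Hence $q$ annihilates $\ker\mu$. This proves $\ker\mu\subset\Q$, and (\ref{Qmu}) is the opposite inclusion.
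\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part {\it3)}]
Let $p$ be the minimal polynomial of $\e$. The equality $\Q=\ker\mu$ says that reduction modulo $p$ is injective on $H^0(S^2E)$, that is, $2a_\a\le m-1$ for all $\a$. It holds on an open dense subset by Proposition \ref{open}. For $(n,m)=(1,4)$ it holds everywhere, since then $a_1=a_2=1$.

At such a point $\Sigma$ has the dimension of the orbit $G\cdot L$, and so coincides with it near $L$. Moreover each pair $\{a_\a,a_{\a'}\}$ equals $\{\lceil m/2\rceil-1,\lfloor m/2\rfloor-1\}$.

If $m$ is even, $P$ is constant by (\ref{Pdeg}), and a constant change of the $e_\a$ makes it the Darboux matrix. If $m$ is odd, number the $e_\a$ so that the first $n$ have the larger degree. Then
$$
P=\begin{pmatrix}0&P'\\-P'^{\,t}&P''\end{pmatrix},
$$
where $P'$ is constant and invertible and $\deg P''\le1$. We make $P'$ the identity by a constant change. We then remove $P''$ by adding to the last $n$ vectors combinations of the first $n$ with coefficients linear in $\e$. These changes preserve $L$.

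By (\ref{Pab}), the $\A$-linear map $v_\a\mapsto e_\a$ is now a symplectic isomorphism from $(T,\op{res}\{\cdot,\cdot\})$ to $(T,\oo)$, and it sends $L_p$ to $L$. As noted in Section \ref{S1}, it identifies the two standard algebras of contact fields. Its contact lift therefore maps a germ of $\E_p$ onto the germ of $\E$.
\end{proof}

\section{Uniqueness of Pleba\'nski II and of its hierarchy}\label{S6}

Let $\A=\K[\e]/(\e^{2k+2})$ with $k\ge1$. Write points of $T$ as $\sum x_j\e^j$ with $x_j\in V$, and take $x_0,\dots,x_k$ as independent variables. They are coordinates on the space of $k$-jets of curves in $V$, which for $k=1$ is the tangent bundle. The other components are the momenta, $\varpi(\cdot,x_{2k+1-j})=\p u/\p x_j$. The usual 2-jets form the $G$-invariant chart $\Lambda_0\subset\Lambda$ of planes transversal to $\e^{k+1}T$. Put $u_{\a i,\b j}=\p^2u/\p x_i^\a\p x_j^\b$, and let $(\varpi^{\gamma\delta})$ be the inverse of the matrix of $\varpi$. The hyper-K\"ahler hierarchy \cite{T,DM} of level $k$ is, up to the numbering of variables, the system
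\begin{equation}\label{hier}
u_{\a i,\b\,j-1}-u_{\a\,i-1,\b j}+\varpi^{\gamma\delta}u_{\a i,\gamma k}\,u_{\b j,\delta k}=0,
\end{equation}
where $1\le\a,\b\le2n$ and $1\le i,j\le k$. For $n=k=1$, with $x_0=(t,z)$ and $x_1=(x,y)$, it is equation (\ref{PbII}).

\begin{theorem}\label{thmH}
System {\rm(\ref{hier})} is nondegenerate and admits the algebra $\Pp\ot\K[\e]/(\e^{2k+2})$. Every nondegenerate second order system of at least $\binom{2nk}2$ equations in $2n(k+1)$ variables that admits this algebra is locally contact equivalent to {\rm(\ref{hier})} on an open dense subset.
\end{theorem}

\begin{proof}
Every generator of $\A$ has minimal polynomial $(\l-c)^{2k+2}$, and subtracting $c$ from the generator changes neither $\op{res}$ nor $L_p$. By Theorem \ref{main} it remains to identify $\E_p$ for $p=\l^{2k+2}$.

Parametrize a plane in $\Lambda_0$ by $y=\sum_{j\le k}y_j\e^j$, and let $u''$ be its Hessian. Then
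$$
\oo_\e(y,y')=\varpi(y_k,y'_k)+u''(\e y,y')-u''(y,\e y'),
$$
where products are truncated at degree $k$. The block of this form corresponding to $y_k$ is $\varpi$, and its Schur complement is the left-hand side of (\ref{hier}). So (\ref{hier}) is the locus $\op{rk}\oo_\e|_L=2n$ in $\Lambda_0$. It contains $G\cdot L_p$, and by Proposition \ref{model} it coincides with this orbit near the zero Hessian $L_p$.

The scaling $x_j\mapsto\kappa^jx_j$ normalizes $G$, preserves the locus, and multiplies $u_{\a i,\b j}$ by $\kappa^{2k+1-i-j}$. As $\kappa\to0$ it contracts $\Lambda_0$ to $L_p$. Hence the locus is exactly the orbit.
\end{proof}

In four dimensions we can also dispense with nondegeneracy. The algebra $\g_1$ of \cite{KM1}, taken with polynomial parameters, is the quotient of $\Pp\ot\R[\e]/(\e^4)$ by the constants of degrees $0,1,2$ in $\e$. So any embedding of $\g_1$ into a contact symmetry algebra is an action with regular points.

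\begin{theorem}\label{thmPb}
Let $n=1$, and let a scalar second order equation in four variables admit $\Pp\ot\K[\e]/(\e^4)$. If it is nondegenerate, it is contact equivalent to {\rm(\ref{PbII})} near each of its points. In general, near each point of an open dense subset it is contact equivalent to {\rm(\ref{PbII})} or to $u_{xx}=0$. Both cases occur.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{main} and the identification of $\E_p$ above. For the second, Theorem \ref{thm1} reduces the problem to an invariant hypersurface $\Sigma\subset\Lambda$.

On $\Lambda_0$ the form $\oo_\e\we\oo_\e|_L$ is a constant multiple of $I\,dt\we dz\we dx\we dy$. The group $G$ preserves this volume form on $T/\e^2T$, so $I$ is invariant. The orbit of $L_p$ has dimension 9, and the contracting scaling shows that all orbits in $\Lambda_0$ have dimension at least 9. Therefore $\Sigma\cap\Lambda_0$ is locally a level set $I=c$. The substitution $u\mapsto u+c\,ty$ turns it into (\ref{PbII}).

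The complement $\Lambda\setminus\Lambda_0$ is the invariant hypersurface $dt\we dz\we dx\we dy|_L=0$. Its smooth points are the planes that meet $\e^2T$ in a line. The stabilizer of $\e^2T$ in $\op{Sp}(T)$ is transitive on them, and the Legendre transformation in $x$ gives the equation $u_{xx}=0$. Finally, the points of $\Sigma$ that lie in $\Lambda_0$, or near which $\Sigma$ is open in the smooth part of $\Lambda\setminus\Lambda_0$, form an open dense subset.
\end{proof}

\noindent
{\bf Remark on a finite-dimensional subalgebra.}
In the proof of Theorem \ref{thm1}, polynomials of degree greater than two are needed only to show that the $\rho(\sigma_i)$ are transversal to the contact distribution, and to identify their own action. The later arguments do not use them. Hence, near points where its centre is transversal, the 21-dimensional Lie algebra $\mathfrak{sl}_2(\K[\e]/(\e^4))\ltimes\mathfrak{heis}_9$ already suffices in Theorem \ref{thmPb}.

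\medskip

\noindent
{\bf Remark on the scope of the results.}
The classification concerns the extremal case only. In four variables, the symmetric deformations of \cite[Theorem 3]{KM2} include equations that retain three copies of $\Pp$ and contain an arbitrary function of two variables. We have not treated algebras $\A$ that are not Frobenius, or real algebras with residue field $\C$.

\section{Differential invariants of all orders}\label{S7}

We return to the realization $\g_1$ of \cite{KM1}. With $\nabla=x\p_t+y\p_z$ and $A=A(t,z)$, it is spanned by
\begin{align*}
W_0(A)&=A_z\p_t-A_t\p_z+(\nabla A)_z\p_x-(\nabla A)_t\p_y-\tfrac16\nabla^3A\,\p_u,\\
W_1(A)&=A_z\p_x-A_t\p_y-\tfrac12\nabla^2A\,\p_u,\\
W_2(A)&=\nabla A\,\p_u,\qquad W_3(A)=A\,\p_u.
\end{align*}
Let $\D_t,\D_z,\D_x,\D_y$ be the total derivatives, and put
\begin{gather*}
H_t=\D_t-u_{xy}\D_x+u_{xx}\D_y,\qquad H_z=\D_z-u_{yy}\D_x+u_{xy}\D_y,\\
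(\xi_1,\xi_2)=(\D_xI,\D_yI),\qquad(\eta_1,\eta_2)=(H_tI,H_zI),\\
\DD_1=\xi_2\D_x-\xi_1\D_y,\qquad \DD_2=\eta_2\D_x-\eta_1\D_y,\\
\DD_3=\xi_2H_t-\xi_1H_z,\qquad \DD_4=\eta_2H_t-\eta_1H_z.
\end{gather*}
By \cite[Section 5]{KM1}, the function $I$ and the derivations $\DD_i$ are invariant. The four derivations given there are our $\DD_1$, $\DD_2+\DD_3$, $-\DD_2$, $-\DD_4$. The $\DD_i$ form a frame wherever the third order invariant $J=\DD_2I=\xi_1\eta_2-\xi_2\eta_1$ is nonzero.

\begin{theorem}\label{thmInv}
Every rational differential invariant of $\g_1$, of any order, is a rational function of $I$ and its iterated derivatives $\DD_{i_1}\cdots\DD_{i_r}I$.
\end{theorem}

\begin{proof}
Let $\F_0$ be the field generated by these functions, inside the field $\F$ of all rational differential functions. Write $[\DD_i,\DD_j]=\sum c_{ij}^k\DD_k$.

We first show that $c_{ij}^k\in\F_0$. A nonzero total derivation with coefficients of order at most $r$ raises the order of any function of order at least $r$ by exactly one, because the symbols multiply. In particular $\DD_1^jJ\in\F_0$ has order $3+j$. So no nonzero total derivation with coefficients in $\F$ annihilates $\F_0$, and there are $f_1,\dots,f_4\in\F_0$ with $\det(\DD_kf_a)\ne0$. Following the commutator trick of \cite{O2}, we solve the linear system $\sum_kc_{ij}^k\DD_kf_a=[\DD_i,\DD_j]f_a$ and obtain $c_{ij}^k\in\F_0$.

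Since $\g_1$ contains the translations, invariants can be regarded as functions of the Taylor coefficients of $u$ at the origin. Let $u,\tilde u$ be complex formal series with $J(0)\ne0$, on which $I$, the $c_{ij}^k$ and all their iterated derivatives take the same values at the origin. We claim that a composition of flows of fields $W_i(A)$, with $A$ formal and the origin of $\C^4$ fixed, takes $u$ to $\tilde u$.

In the exponential coordinates of a frame, the Taylor series of the frame and of $I$ are determined by the values just listed. This is the formal version of Cartan's theorem on coframes, cf.\ \cite{O1}. So there is a formal diffeomorphism $\phi$ of $(\C^4,0)$ that carries the frame and the function $I$ of $u$ to those of $\tilde u$. It carries $J$ to $J$ as well. For the forms $\Omega_0=dt\we dz$ and $\Omega_1=dx\we dz+dt\we dy$ we have
$$
\Omega_0(\DD_3,\DD_4)=\Omega_1(\DD_1,\DD_4)=\Omega_1(\DD_3,\DD_2)=J,
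$$
and all other pairings vanish. Hence $\phi$ preserves both forms.

In particular $\phi$ covers a formal area preserving map of the $(t,z)$-plane. This map is the product of an element of $\op{SL}_2(\C)$ and the flow of a formal Hamiltonian of order at least three. After applying flows of $W_0$ we may assume that it is the identity. Since $\Omega_1=d(x\,dz-y\,dt)$, the map $\phi$ then shifts $x\,dz-y\,dt$ by some $dA(t,z)$, so it is induced by a flow of $W_1$. We may thus assume that $\phi$ is the identity.

Now $u$ and $\tilde u$ have the same $I$ and the same distribution $\langle\DD_3,\DD_4\rangle=\langle H_t,H_z\rangle$. The latter means that they have the same $u_{xx},u_{xy},u_{yy}$, so $\tilde u-u=ax+by+c$, where $a,b,c$ are series in $t,z$. Equality of the values of $I$ gives $b_t=a_z$. Hence $\tilde u-u=\nabla A+c$ for some $A$, and flows of $W_2$ and $W_3$ complete the proof of the claim.

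Let $R$ be the ring of complex polynomials in the derivatives of $u$, with $J$ inverted. Let $R_0\subset R$ be the subalgebra generated by $I$, the $c_{ij}^k$ and their iterated derivatives, and let $K_0\subset K$ be the fields of fractions. By the first step, $K_0=\F_0\ot\C$. Let $f=f'/f''$ be an invariant, with $f',f''\in R$. On each finite jet space the flows above are flows of complexified fields of $\g_1$, so they preserve $f$. By the claim, $f'\ot f''-f''\ot f'$ vanishes at all $\C$-points of $R\ot_{R_0}R$.

The Nullstellensatz holds for countably generated $\C$-algebras \cite{L}, so this element is nilpotent. Therefore $f\ot1-1\ot f$ is nilpotent in $K\ot_{K_0}K$. This ring is reduced in characteristic zero, so $f\ot1=1\ot f$ and $f\in K_0$. As $f$ is real, $f\in\F_0$.
\end{proof}

\appendix

\section{Pleba\'nski I and the other heavenly equations}\label{SA}

It is shown in \cite{KM2} that each of the five nonlinear equations of \cite{DF} has four copies of $\op{SDiff}(2)$ among its symmetries. Theorem \ref{main} gives a converse in which neither the Monge--Amp\`ere form nor integrability is assumed.

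\begin{theorem}\label{thm5}
Let $n=1$, and let a nondegenerate scalar second order equation in four variables admit $\Pp\ot\A$. Then $m\le4$. If $m=4$, then $\A\simeq\K[\l]/(p)$, and near each point the equation is contact equivalent to the following one, according to the multiplicities of the roots of $p$:
$$
\begin{array}{ll}
(4)& u_{ty}-u_{xz}+u_{xx}u_{yy}-u_{xy}^2=0,\\[2pt]
(3,1)& u_{14}=u_{23}u_{34}-u_{24}u_{33},\\[2pt]
(2,2)& u_{13}u_{24}-u_{14}u_{23}=1,\\[2pt]
(2,1,1)& u_{13}u_{24}-u_{14}u_{23}=u_{34},\\[2pt]
(1,1,1,1)& c_{12}c_{34}\,u_{12}u_{34}-c_{13}c_{24}\,u_{13}u_{24}+c_{14}c_{23}\,u_{14}u_{23}=0.
\end{array}
$$
Here $c_{ij}=c_i-c_j$ and $c_i$ are the roots of $p$. These are the second, modified and first heavenly equations, Husain's equation, and the general heavenly equation.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{model} it remains to write the equation $\oo_\e\we\oo_\e|_L=0$ in coordinates. Any Darboux chart will do. Indeed, the complement of a chart in $\Lambda$ has a symbol of rank one at its smooth points, so the nondegenerate orbit $G\cdot L_p$ meets the chart. We may also use any trace, and shift all roots by a constant.

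On a summand $\K[\l]/((\l-c)^r)$ take as trace the coefficient of $(\l-c)^{r-1}$. In Darboux coordinates with $\oo=\sum dx^i\we du_i$ we then have $\oo_\e=c\,\oo+\nu_r$, where
$$
\nu_1=0,\qquad\nu_2=dx^1\we dx^2,\qquad\nu_3=dx^1\we du_3+dx^3\we dx^2.
$$
For the roots $(0,0,0,c)$, $(0,0,c,c)$ and $(0,0,c_3,c_4)$ the equation becomes, respectively,
\begin{gather*}
c\,(u_{14}-u_{23}u_{34}+u_{24}u_{33})=u_{34},\qquad c^2(u_{13}u_{24}-u_{14}u_{23})=1,\\
c_3c_4(u_{13}u_{24}-u_{14}u_{23})=(c_3-c_4)\,u_{34}.
\end{gather*}
The substitution $u\mapsto u-c^{-1}x^2x^3$ in the first case, and a scaling of $u$ in the other two, give the listed forms. For simple roots, $\oo_\e|_L=\sum_{i<j}c_{ij}u_{ij}\,dx^i\we dx^j$, and we take the Pfaffian. The case of a quadruple root is Theorem \ref{thmPb}.
\end{proof}

\begin{thebibliography}{MOV}

\bibitem[B]{B} L.\,V. Bogdanov, {\it Doubrov--Ferapontov general heavenly equation and the hyper-K\"ahler hierarchy}, arXiv:1412.7376.

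\bibitem[BSV]{BSV} G. Blekherman, G.\,G. Smith, M. Velasco, {\it Sums of squares and varieties of minimal degree}, J. Amer. Math. Soc. {\bf 29} (2016), 893--913; arXiv:1308.0751.

\bibitem[DF]{DF} B. Doubrov, E.\,V. Ferapontov, {\it On the integrability of symplectic Monge--Amp\`ere equations}, J. Geom. Phys. {\bf 60} (2010), 1604--1616.

\bibitem[DM]{DM} M. Dunajski, L.\,J. Mason, {\it Hyper-K\"ahler hierarchies and their twistor theory}, Comm. Math. Phys. {\bf 213} (2000), 641--672.

\bibitem[EH]{EH} D. Eisenbud, J. Harris, {\it On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987), 3--13.

\bibitem[FK]{FK} E.\,V. Ferapontov, B. Kruglikov, {\it Involutive scroll structures on solutions of 4D dispersionless integrable hierarchies}, arXiv:2503.10897.

\bibitem[G]{G} S.\,G. Gindikin, {\it Integral geometry and twistors}, in: Twistor Geometry and Non-Linear Systems, Lecture Notes in Math. {\bf 970}, Springer (1982).

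\bibitem[KM1]{KM1} B. Kruglikov, O. Morozov, {\it SDiff(2) and uniqueness of the Pleba\'nski equation}, J. Math. Phys. {\bf 53} (2012), 083506; arXiv:1204.3577.

\bibitem[KM2]{KM2} B. Kruglikov, O. Morozov, {\it Integrable dispersionless PDEs in 4D, their symmetry pseudogroups and deformations}, Lett. Math. Phys. {\bf 105} (2015), 1703--1723; arXiv:1410.7104.

\bibitem[L]{L} S. Lang, {\it Hilbert's Nullstellensatz in infinite-dimensional space}, Proc. Amer. Math. Soc. {\bf 3} (1952), 407--410.

\bibitem[MOV]{MOV} G. Manno, F. Oliveri, R. Vitolo, {\it Differential equations uniquely determined by algebras of point symmetries}, Theoret. and Math. Phys. {\bf 151} (2007), 843--850.

\bibitem[O1]{O1} P.\,J. Olver, {\it Equivalence, Invariants, and Symmetry}, Cambridge University Press (1995).

\bibitem[O2]{O2} P.\,J. Olver, {\it Differential invariants of surfaces}, Differential Geom. Appl. {\bf 27} (2009), 230--239.

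\bibitem[P]{P} J.\,F. Pleba\'nski, {\it Some solutions of complex Einstein equations}, J. Math. Phys. {\bf 16} (1975), 2395--2402.

\bibitem[PS1]{PS1} A. Panasyuk, A. Szereszewski, {\it Webs, Nijenhuis operators, and heavenly PDEs}, arXiv:2211.03197.

\bibitem[PS2]{PS2} A. Panasyuk, A. Szereszewski, {\it Dispersionless Hirota system and hidden symmetries of heavenly equation}, arXiv:2602.23506.

\bibitem[T]{T} K. Takasaki, {\it An infinite number of hidden variables in hyper-K\"ahler metrics}, J. Math. Phys. {\bf 30} (1989), 1515--1521.

\bibitem[W]{W} A. Weil, {\it Th\'eorie des points proches sur les vari\'et\'es diff\'erentiables}, in: G\'eom\'etrie diff\'erentielle (Strasbourg), CNRS (1953), 111--117.

\bibitem[Z]{Z} F.\,L. Zak, {\it Projective invariants of quadratic embeddings}, Math. Ann. {\bf 313} (1999), 507--545.

\end{thebibliography}

\end{document}
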